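\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}\def\Tor{\operatorname{Tor}}
\def\cd{\operatorname{cd}}\def\hdet{\operatorname{hdet}}
\def\In{\operatorname{In}}
\def\g{\mathfrak{g}}\def\k{\Bbbk}\def\ot{\otimes}
\def\Ho{\mathrm{H}}\def\Z{\mathbb{Z}}

\begin{document}
\title[Cocommutative Calabi-Yau Hopf algebras]{Cocommutative Calabi-Yau
Hopf algebras with infinitely many group-like elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an arbitrary group $G$ act on a Lie algebra $\g$ of type
$FP_{\lfloor d/2\rfloor}$. It is shown that $U(\g)\#\k G$ is Calabi-Yau
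of dimension $d$ if and only if $U(\g)$ is Calabi-Yau, $G$ is a
Poincar\'e duality group over $\k$ of the complementary dimension, and
the homological determinant of the action is inverse to the orientation
character of $G$. The bound $\lfloor d/2\rfloor$ is optimal for every
$d\ge2$. Without a condition on $\g$, the groups that occur with
$\g\ne0$ are exactly those of type $FP$ and of cohomological dimension
less than $d$, provided that $G$ is finitely presented or $d\le4$.
The method also shows that finitely generated normal subgroups of
infinite index in 3-dimensional Poincar\'e duality groups are finitely
presented.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\k$ is an algebraically closed field of characteristic
zero, and all Hopf algebras are cocommutative. Finiteness conditions and
cohomological dimensions are taken over $\k$.

By the Cartier-Kostant theorem, such a Hopf algebra has the form
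$H=U(\g)\#\k G$, where $\g=P(H)$ consists of the primitive elements and
$G=G(H)$ of the group-like elements. For $\g$ finite dimensional and $G$
finite, He, Van Oystaeyen and Zhang proved that $H$ is Calabi-Yau (CY)
in the sense of \cite{Gi} precisely when $U(\g)$ is CY and $G$ acts
through $SL(\g)$ \cite[Theorem 3.4, Corollary 3.5]{HVZ}. They left aside
the case of an infinite group \cite[Remark 4.8]{HVZ}.

Their theorem has been extended to other smash products, notably by
Reyes-Rogalski-Zhang \cite{RRZ} and Le Meur \cite{LM}, and its ``if''
part to Hopf Galois extensions by Zhu \cite{Zh}. The closest results to
ours are \cite[Theorems 3 and 4]{LM}, which assume that both factors are
homologically smooth. For $U(\g)$ this means that $\g$ is of type $FP$
(the definitions are recalled in Section \ref{s1}). In Section \ref{s2}
we show that finiteness up to the middle dimension already forces
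smoothness, whatever the group is. This gives the following result
(Theorem \ref{main}).

\medskip
\noindent{\bf Theorem}. {\it Let $G$ be any group acting on a Lie
algebra $\g$ of type $FP_{\lfloor d/2\rfloor}$. Then $U(\g)\#\k G$ is CY
of dimension $d$ if and only if $U(\g)$ is CY of some dimension $e$, $G$
is a Poincar\'e duality group of dimension $d-e$ over $\k$, and the
homological determinant of the action is inverse to the orientation
character of $G$.}
\medskip

For $d\le3$ it thus suffices that $\g$ be finitely generated. Our model
is a theorem of Hillman and Kochloukova (\cite[Theorem 1.19]{H1},
\cite{HK}): a normal subgroup of type $FP_{\lfloor d/2\rfloor}$ in a
Poincar\'e duality group of dimension $d$ satisfies Poincar\'e duality,
provided that the quotient does. We keep their use of coinduced modules
and direct limits. The new point is that nothing is assumed about the
quotient. Over $\k$ this removes the proviso for groups as well
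(Corollary \ref{groups}).

In Section \ref{s4} we use a Hopf algebra form of Keller's CY completion
\cite{Ke} to show that the remaining hypothesis cannot be weakened in
any dimension (Theorem \ref{sharp}).

\medskip
\noindent{\bf Theorem}. {\it For every $d\ge2$ there is a Lie algebra
$\g$ of type $FP_{\lfloor d/2\rfloor-1}$ with an action of $\Z$ such
that $U(\g)\#\k\Z$ is CY of dimension $d$, while $\g$ is not of type
$FP$. In particular $U(\g)$ is not CY.}
\medskip

The last section asks what the CY property says about $G$ when $\g$ is
unrestricted. The answer (Theorem \ref{real}) is a counterpart of the
reflection trick of Davis \cite{Da}, in which only one extra dimension
is needed.

\medskip
\noindent{\bf Theorem}. {\it Assume that the group $G$ is finitely
presented or that $d\le4$. There is a cocommutative CY Hopf algebra $H$
of dimension $d$ with $G(H)\cong G$ and $P(H)\ne0$ if and only if $G$ is
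of type $FP$ and $\cd G<d$.}
\medskip

The ``only if'' part holds for all $G$ and $d$. We have not proved the
``if'' part for all infinitely presented groups when $d\ge5$; see Remark
\ref{gap}.

\section{Homological integrals of extensions by a group}\label{s1}

Recall that a module is {\it of type $FP_m$} if it has a projective
resolution which is finitely generated in degrees $\le m$. It is {\it of
type $FP$} if it is of type $FP_\infty$ and has finite projective
dimension. A Hopf algebra, a group or a Lie algebra is of one of these
types if its trivial module $\k$ is, and $\cd$ denotes the projective
dimension of $\k$. For groups and Lie algebras, $FP_1$ means finitely
generated. We need the criterion of Bieri and Eckmann \cite[Theorem
1.3]{Bi}.

\begin{lem}\label{BE} For a left module $M$ and $m\ge0$, the following
are equivalent.
\begin{itemize}
\item[(i)] $M$ is of type $FP_m$.
\item[(ii)] For every family of right modules, the map
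$\Tor_j(\prod W_i,M)\to\prod\Tor_j(W_i,M)$ is bijective for $j<m$ and
surjective for $j=m$.
\item[(iii)] If a direct system satisfies $\varinjlim W_\lambda=0$, then
$\varinjlim\Ext^j(M,W_\lambda)=0$ for $j\le m$.
\end{itemize}
\end{lem}

The antipode turns a right module $N$ into a left module $N^\ell$. We
call $H$ a {\it duality Hopf algebra of dimension $d$} if it is of type
$FP$ and $\Ext^i_H(\k,H)=0$ for $i\ne d$. Following \cite{LWZ}, we write
$\int_H$ for the right module $\Ext^d_H(\k,H)$. Then $\cd H=d$, and the
dual of a finite projective resolution of $\k$ of length $d$ is a
resolution of $\int_H$. Hence, naturally in $X$,
\begin{equation}\label{PD}
\Ext^i_H(\k,X)\cong\Tor^H_{d-i}(\textstyle\int_H,X).
\end{equation}

By \cite[Theorem 1]{LM}, which removes the Noetherian hypothesis from
\cite[Theorem 2.3]{HVZ}, $H$ is {\it skew CY} of dimension $d$ if and
only if it is a duality Hopf algebra of dimension $d$ with
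$\dim\int_H=1$. It then acts on $\int_H$ by a character $\pi_H$, and it
is CY if and only if $\pi_H=\varepsilon$. We use the two notions only in
this form. A group $G$ is a {\it Poincar\'e duality group over $\k$} if
$\k G$ is skew CY, and $w_G=\pi_{\k G}|_G$ is its {\it orientation
character}.

We say that $H$ is an {\it extension of $A$ by $G$} if
$H=\bigoplus_{g\in G}H_g$ is a $G$-graded algebra, $A=H_1$ is a Hopf
subalgebra, and each $H_g$ contains a group-like element $\bar g$. Then
$H_g=A\bar g=\bar gA$. The examples we need are $A\#\k G$, and
$\k\Gamma\supseteq\k N$ for a normal subgroup $N$ of a group $\Gamma$.
Since $H$ is free over $A$, we have $\cd A\le\cd H$. For a left
$H$-module $X$ there is the usual spectral sequence
\begin{equation}\label{LHS}
E_2^{pq}=\Ho^p(G,\Ext^q_A(\k,X))\Longrightarrow\Ext_H^{p+q}(\k,X).
\end{equation}
We write $E^p=\Ho^p(G,\k G)$.

\begin{lem}\label{quot} Let $H$ be an extension of $A$ by $G$, and
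assume that $H$ is of type $FP$.
\begin{itemize}
\item[(i)] If $A$ is of type $FP_m$, then $G$ is of type $FP_{m+1}$.
\item[(ii)] If $H=A\#\k G$, then $G$ is of type $FP$.
\end{itemize}
\end{lem}
\proof View $G$-modules as $H$-modules through
$a\bar g\mapsto\varepsilon(a)g$.

(i) Suppose that $G$ is of type $FP_{p-1}$, where $1\le p\le m+1$. Take
a direct system of $G$-modules $V_\lambda$ with limit zero, and pass to
the limit in (\ref{LHS}). By Lemma \ref{BE}, the abutment vanishes, and
so does $E_2^{iq}$ for $i<p$ and $q\le m$. No nonzero differential
reaches the position $(p,0)$, so $\varinjlim\Ho^p(G,V_\lambda)=0$. Thus
$G$ is of type $FP_p$.

(ii) As $\k G$ is a retract of $H$, the functor $\Ho^p(G,-)$ is a direct
summand of $\Ext^p_H(\k,-)$. Hence $\cd G$ is finite, and Lemma \ref{BE}
applies. \qed

\medskip
If $H=A\#\k G$ and $A$ is skew CY, then $A$ is a left $H$-module and $G$
acts on $\int_A$. The {\it homological determinant} is defined by
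$g\cdot\alpha=\hdet(g)^{-1}\alpha$ for $\alpha\in\int_A$. Part (ii) of
the next result is essentially in \cite{LM}; we include the short proof.

\begin{prop}\label{prod} Let $H$ be an extension of $A$ by $G$, with $A$
of type $FP$.
\begin{itemize}
\item[(i)] If $H$ is skew CY, then so is $A$.
\item[(ii)] Let $H=A\#\k G$. Then $H$ is skew CY of dimension $d$ if and
only if $A$ and $\k G$ are skew CY of dimensions $e$ and $n$ with
$e+n=d$. In this case $\pi_H(a\#g)=\pi_A(a)\hdet(g)w_G(g)$.
\end{itemize}
\end{prop}
\proof In all the implications $G$ is of type $FP_\infty$, by hypothesis
or by Lemma \ref{quot}. Let $C$ be an $H$-projective resolution of $\k$.
Since $A$ is of type $FP$, the $G$-map
$\bigoplus_g\Hom_A(C,H_g)\to\Hom_A(C,H)$ is a quasi-isomorphism. Its
source is induced from the complex of vector spaces $\Hom_A(C,A)$, which
is homotopy equivalent to its cohomology. Taking the hypercohomology of
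$G$ gives
$$\Ext^i_H(\k,H)\cong\bigoplus_{p+q=i}E^p\ot\Ext^q_A(\k,A).$$
If $A$ and $G$ are of type $FP$, then so is $H$, by (\ref{LHS}) and
Lemma \ref{BE}. With Lemma \ref{quot}(ii), this proves everything except
the formula for $\pi_H$.

By (\ref{LHS}), $\int_H\cong\Ho^n(G,\int_A\ot\k G)$. Here $G$ acts
diagonally on the left, and
$(\alpha\ot h)(a\#g)=\alpha(h\cdot a)\ot hg$. From
$h\cdot(\alpha a)=(h\cdot\alpha)(h\cdot a)$ we get
$\pi_A(h\cdot a)=\pi_A(a)$, so $A$ acts by $\pi_A$. The map
$\alpha\ot h\mapsto\hdet(h)h$, for a fixed $\alpha\ne0$, is an
isomorphism of left $G$-modules onto $\k G$. It turns the right action
of $g$ into right multiplication by $\hdet(g)g$. The formula follows.
\qed

\section{Finiteness up to the middle dimension}\label{s2}

In this section we show that, in a skew CY extension, $A$ is of type
$FP$ as soon as it is of type $FP_{\lfloor d/2\rfloor}$. We begin with
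an infinite swindle of the kind familiar from locally finite homology
(cf. \cite{BW}). The maps $\tau_s$ below need not define an action of
$G$.

\begin{lem}\label{swindle} Let $G$ be an infinite group with a finite
generating set $\Sigma=\Sigma^{-1}$. Let $V=\prod_{g\in G}V_g$, and for
$s\in\Sigma$ let $\tau_s:V\to V$ be a product of linear maps
$V_g\to V_{sg}$. Then $V=\sum_{s\in\Sigma}(1-\tau_s)V$.
\end{lem}
\proof Consider the Cayley graph with edges $\{g,sg\}$. Exhaust $G$ by
finite sets $\emptyset=F_0\subset F_1\subset\cdots$ such that all
components of $G\setminus F_i$ are infinite. One obtains such sets by
adding to balls the finitely many finite components of their
complements. For $g\in F_{i+1}\setminus F_i$, let $f(g)=s(g)g$, with
$s(g)\in\Sigma$, be the second vertex of a shortest path in
$G\setminus F_i$ from $g$ to $G\setminus F_{i+1}$. Every forward orbit
of $f$ eventually leaves $F_i$, and no orbit enters $F_i$ from outside.
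So for each $g$ only finitely many pairs $(h,j)$ satisfy $f^j(h)=g$.

For $z\in V$, let $z^{(s)}$ be its part supported on $\{g\mid s(g)=s\}$,
and put $\tau z=\sum_s\tau_sz^{(s)}$. Given $y\in V$, the sum
$z=\sum_{j\ge0}\tau^jy$ is finite in each coordinate, and
$y=z-\tau z=\sum_s(1-\tau_s)z^{(s)}$. \qed

\medskip
Note that a one-dimensional $A$-module is a twist of $\k$ by a winding
automorphism. It therefore has the same finiteness type and the same
flat dimension as $\k$.

\begin{lem}\label{compare} Let $H$ be an extension of $A$ by an infinite
group $G$. Assume that $H$ is skew CY of dimension $d$ and that $A$ is
of type $FP_m$, $m\ge0$. There are maps, natural in the left $A$-module
$W$,
$$\Phi_i:\Ext_A^{d-i}(\k,W)\longrightarrow
\bigoplus_{p+q=i,\ p\le m}
\Hom_\k\bigl(E^p,\Tor^A_q(\textstyle\int_H,W)\bigr),$$
which are bijective for $i\le m$ and surjective for $i=m+1$.
\end{lem}
\proof By Lemma \ref{quot}, $G$ is of type $FP_{m+1}$, hence finitely
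generated. Put $W_g=H_g\ot_AW$ and
$\widehat W=\prod_gW_g\cong\Hom_A(H,W)$. For a complex $F$ of projective
right $A$-modules, consider the natural injection
$$K(F)=F\ot_A\widehat W\longrightarrow L(F)=\prod_g(F\ot_AW_g),$$
and let $Z(F)$ be its cokernel. The functor $Z$ is additive, so it
preserves homotopy equivalences. Moreover $Z(F)_i=0$ whenever $F_i$ is
finitely generated.

Let $C$ be an $H$-projective resolution of $\int_H$. The rule
$g(c\ot x)=c\bar g^{-1}\ot\bar gx$ makes
$0\to K(C)\to L(C)\to Z(C)\to0$ an exact sequence of complexes of
$G$-modules. We compute the hyperhomology of its terms.

The complex $K(C)$ consists of projective $\k G$-modules, and its
coinvariants are $C\ot_H\widehat W$. By (\ref{PD}) and Shapiro's lemma,
\begin{equation}\label{K}
\Ho_i(G,K(C))\cong\Ext^{d-i}_H(\k,\widehat W)\cong\Ext_A^{d-i}(\k,W).
\end{equation}
The complex $L(C)$ is coinduced from the complex of vector spaces
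$C\ot_AW$. Homology identifies the homotopy category of such complexes
with the category of graded vector spaces. So, naturally in $W$,
\begin{equation}\label{L}
\Ho_i(G,L(C))\cong\bigoplus_{p+q=i}
\Ho_p\bigl(G,\Hom_\k(\k G,\Tor^A_q(\textstyle\int_H,W))\bigr).
\end{equation}
As $G$ is of type $FP_{m+1}$, for $p\le m$ and any vector space $T$ we
have $\Ho_p(G,\Hom_\k(\k G,T))\cong\Hom_\k(E^p,T)$. Define $\Phi_i$ as
the map from (\ref{K}) to (\ref{L}), followed by the projection to the
summands with $p\le m$. It remains to prove that $\Ho_i(G,Z(C))=0$ for
$i\le m+1$.

Choose an $A$-projective resolution $F$ of $\int_H$ which is finitely
generated in degrees $\le m$, and inverse $A$-linear homotopy
equivalences $\alpha:F\to C$ and $\beta:C\to F$. Since $Z(F)$ vanishes
in degrees $\le m$, so does the homology of $Z(C)$, and
$Y=\Ho_{m+1}(Z(C))$ is a quotient of $V=\prod_gV_g$, where
$V_g=F_{m+1}\ot_AW_g$. The action of $s\in G$ on $Y$ is induced by
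$\tau_s=L(\beta)\circ s\circ L(\alpha)$, which is a product of maps
$V_g\to V_{sg}$. Lemma \ref{swindle} gives $Y=\sum_s(1-s)Y$. Hence
$\Ho_{m+1}(G,Z(C))=\Ho_0(G,Y)=0$, as required. \qed

\begin{thm}\label{finite} Let $H$ be an extension of $A$ by an arbitrary
group $G$. If $H$ is skew CY of dimension $d$ and $A$ is of type
$FP_{\lfloor d/2\rfloor}$, then $A$ is of type $FP$, and is skew CY.
\end{thm}
\proof By Proposition \ref{prod} it suffices to prove that $A$ is of
type $FP$. If $G$ is finite, we restrict to $A$ a finite $H$-projective
resolution of $\k$. So let $G$ be infinite. Put $m=\lfloor d/2\rfloor$,
so that $d-m\le m+1$.

Case 1. The spaces $E^0,\dots,E^m$ are finite dimensional. By Lemma
\ref{compare} and the inequality $\cd A\le d$, the functor
$\Ext^j_A(\k,-)$ commutes with direct limits for $j\ge d-m$, hence for
all $j>m$. In degrees $j\le m$, the condition of Lemma \ref{BE}(iii)
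holds by hypothesis. Thus $A$ is of type $FP_\infty$, and so of type
$FP$.

Case 2. Some $E^p$ with $p\le m$ is infinite dimensional. Then $p\ge1$,
so $m\ge1$, and $q=m+1-p$ satisfies $1\le q\le m$.

We first note that $\dim A$ is countable. The augmentation ideal of $A$
is generated as a left ideal by a finite set, which lies in a finitely
generated Hopf subalgebra $A'$. By \cite{Rad} the pointed Hopf algebra
$A$ is free over $A'$, and its rank is $\dim(A\ot_{A'}\k)=1$.

Let $W$ be a finitely generated $A$-module. Since $d-m-1\le m$, the
space $\Ext_A^{d-m-1}(\k,W)$ is a subquotient of a finite power of $W$,
and has countable dimension. By Lemma \ref{compare} it maps onto
$\Hom_\k(E^p,\Tor^A_q(\int_H,W))$. The dual of an infinite dimensional
space has uncountable dimension, so $\Tor^A_q(\int_H,W)=0$. Therefore
the $A$-modules $\int_H$ and $\k$ have flat dimension at most $m-1$. In
a resolution of $\k$ which is finitely generated in degrees $\le m$, the
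$(m-1)$st syzygy is then flat and finitely presented, hence projective.
So $A$ is again of type $FP$. \qed

\section{Actions of arbitrary groups on enveloping algebras}\label{s3}

We can now prove the main result.

\begin{thm}\label{main} Let a group $G$ act by automorphisms on a Lie
algebra $\g$, and let $d\ge0$. Assume that $\g$ is of type
$FP_{\lfloor d/2\rfloor}$ or that $G$ is finite. Then $U(\g)\#\k G$ is
CY of dimension $d$ if and only if, for some $e$,
\begin{itemize}
\item[(i)] $U(\g)$ is CY of dimension $e$,
\item[(ii)] $G$ is a Poincar\'e duality group of dimension $d-e$ over
$\k$,
\item[(iii)] $\hdet(g)=w_G(g)^{-1}$ for all $g\in G$.
\end{itemize}
\end{thm}
\proof Either side implies that $U(\g)$ is of type $FP$. This is clear
from (i). If $H=U(\g)\#\k G$ is CY of dimension $d$, it follows from
Theorem \ref{finite}, or by restriction when $G$ is finite. Now apply
Proposition \ref{prod}(ii), noting that $\pi_H=\varepsilon$ exactly when
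$\pi_{U(\g)}=\varepsilon$ and $\hdet\cdot w_G=1$. \qed

\begin{rem}{\rm The hypothesis holds if $d\le1$, and if $d\le3$ and $\g$
is finitely generated. It also holds if $U(\g)\#\k G$ is Noetherian,
since $U(\g)$ is then Noetherian. When $\dim\g$ is finite, $e=\dim\g$
and $\int_{U(\g)}\cong\wedge^e\g^*$ by \cite[Lemma 3.1]{HVZ}, whose
proof does not use the finiteness of $G$. Thus $\hdet=\det$. A finite
group has dimension $0$ and $w_G=1$, so we recover \cite[Theorem
3.4]{HVZ}.}
\end{rem}

Theorem \ref{finite} does not require the extension to split, and so has
a consequence for groups. The earlier results in dimension 3 known to us
assume that the subgroup is of type $FP_2$ (see \cite{H2}) or restrict
the quotient \cite{HK}.

\begin{cor}\label{groups} Let $N$ be a normal subgroup of a group
$\Gamma$.
\begin{itemize}
\item[(i)] If $\Gamma$ is a Poincar\'e duality group of dimension $d$
over $\k$ and $N$ is of type $FP_{\lfloor d/2\rfloor}$, then $N$ is a
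Poincar\'e duality group over $\k$.
\item[(ii)] If $\Gamma$ is a Poincar\'e duality group of dimension $3$
over $\Z$ and $N$ is finitely generated of infinite index, then $N$ is
trivial, infinite cyclic, or virtually a closed surface group.
\end{itemize}
\end{cor}
\proof Part (i) is Theorem \ref{finite} for $\k N\subseteq\k\Gamma$. In
(ii), $N$ is torsion-free and $\cd N\le2$ by Strebel's theorem
\cite{St}. By (i) and faithfully flat descent, $N$ is a Poincar\'e
duality group over $\mathbb Q$ of dimension $0$, $1$ or $2$. In the
first case it is finite, and in the second it has two ends. In the third
it is virtually a surface group by Bowditch's theorem \cite{Bo}. \qed

\section{Calabi-Yau completions and optimality of the bound}\label{s4}

Let $B$ be a Hopf algebra and $M$ a left $B$-module. We write
$B[M]=T(M)\#B$ for the cocommutative Hopf algebra in which the elements
of $M$ are primitive. It is free over $B$ on both sides, and has $B$ as
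a retract. If $B=U(\mathfrak a)\#\k G$, then
$B[M]=U(\mathfrak a)[M]\#\k G$, and $U(\mathfrak a)[M]$ is the
enveloping algebra of $\mathbb L(M)\rtimes\mathfrak a$, where
$\mathbb L(M)$ is the free Lie algebra. In particular the group of
group-like elements is unchanged.

\begin{lem}\label{tensor} Let $H=B[M]$.
\begin{itemize}
\item[(i)] If $B$ is of type $FP_m$ and $M$ is of type $FP_{m-1}$, then
$H$ is of type $FP_m$. If both are of type $FP$, then so is $H$.
\item[(ii)] For an $H$-module $Y$ there is a natural long exact sequence
$$\cdots\to\Ext^i_H(\k,Y)\to\Ext^i_B(\k,Y)\overset{\theta}\to
\Ext^i_B(M,Y)\to\Ext_H^{i+1}(\k,Y)\to\cdots.$$
Here $\theta$ is the map $\gamma:\Ext^i_B(\k,Y)\to\Ext^i_B(M,M\ot Y)$
given by tensoring with $M$, followed by the map induced by the action
$M\ot Y\to Y$.
\end{itemize}
\end{lem}
\proof The map $h\ot x\mapsto hx\ot1$ gives a sequence of $H$-modules
\begin{equation}\label{ses}
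0\to H\ot_BM\to H\ot_B\k\to\k\to0.
\end{equation}
It is exact, because over $T=T(M)$ it is $0\to T\ot M\to T\to\k\to0$.
This yields (i) and the long exact sequence. The two descriptions of
$\theta$ are morphisms of $\delta$-functors which agree in degree $0$.
They agree in all degrees, since injective $H$-modules are injective
over $B$. \qed

\medskip
The next result is the form that Keller's CY completion \cite{Ke} takes
for Hopf algebras. We prove it directly.

\begin{prop}\label{complete} Let $B$ be a duality Hopf algebra of
dimension $n$, and let $M=(\int_B)^\ell$. Then $H=B[M]$ is CY of
dimension $n+1$.
\end{prop}
\proof The modules $\k$ and $\int_B$ have mutually dual finite
projective resolutions. Hence $M$ is of type $FP$,
$\End_B(\int_B)\cong\End_B(\k)=\k$, and
$\Ext^i_B(M,-)\cong\Tor^B_{n-i}(\k,-)$. In particular $H$ is of type
$FP$.

For a $B$-module $Y$, both sides of
$\gamma:\Ext^n_B(\k,Y)\to\Ext^n_B(M,M\ot Y)$ are naturally isomorphic to
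$\int_B\ot_BY\cong\k\ot_B(M\ot Y)$. Thus $\gamma$ becomes a natural
endomorphism of $\int_B\ot_B-$, that is, a scalar. By adjunction,
$\gamma$ is also obtained by applying
$\Ext^n_B(\k,-)\cong\k\ot_B(M\ot-)$ to the unit
$\eta:Y\to\Hom_\k(M,M\ot Y)$. Evaluation is a $B$-linear left inverse of
$M\ot\eta$. So $\gamma$ is injective, and therefore bijective.

Take $Y=H$ in Lemma \ref{tensor}. Since $H$ is free over $B$, the groups
$\Ext^i_B(\k,H)$ and $\Ext^i_B(M,H)$ vanish for $i\ne n$. Multiplication
identifies $M\ot H$ with the ideal $MH$, and $H=B\oplus MH$ as left
$B$-modules. Hence $\theta$ is injective in degree $n$. Its cokernel is
$\Ext^n_B(M,H/MH)\cong\k\ot_B(H/MH)$, the trivial right $H$-module. So
$\Ext^i_H(\k,H)$ is this module for $i=n+1$, and is zero otherwise. \qed

\medskip
Our examples are modelled on the Stallings-Bieri groups (see \cite{Bi}).
The free algebra $F=\k\langle a,b\rangle$ is a duality Hopf algebra of
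dimension 1. Its completion $U(\mathfrak s)=F[(\int_F)^\ell]$ is CY of
dimension 2. The mapping cone coming from (\ref{ses}) is a free
resolution of $\k$ over $U(\mathfrak s)$ with ranks $1,4,1$, and $a$ and
$b$ are among the entries of its first differential.

Fix $m\ge0$ and put
$$R=\k\Z=\k[t^{\pm1}],\qquad \mathfrak b=\mathfrak s^{\oplus m},\qquad
A=U(\mathfrak b),\qquad B=A\ot R.$$
By the K\"unneth formula, $A$ and $B$ are CY of dimensions $2m$ and
$2m+1$. Regard $R$ as an abelian Lie algebra. Let $\phi:\mathfrak b\to R$
be given on each summand by the retraction onto $\mathbb L(a,b)$,
followed by $a\mapsto t$, $b\mapsto t^{-1}$. Let $M_\pm$ be the
$B$-module $R$ on which $x\in\mathfrak b$ acts as $\pm\phi(x)$.

The rule $x\mapsto x-\phi(x)$ defines an $R$-algebra automorphism of
$B$. Applying it to the matrices of the tensor product resolution of
$B/B\mathfrak b$, we get a free resolution
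$Q=Q^{(1)}\ot_R\cdots\ot_RQ^{(m)}$ of $M_+$. Each $Q^{(i)}$ has ranks
$1,4,1$ over $U(\mathfrak s)\ot R$, and has $a-t$ and $b-t^{-1}$ among
the entries of its first differential. The same automorphism shows that
$\Ext^i_B(M_+,B)=0$ for $i\ne2m$, and that $N=\Ext^{2m}_B(M_+,B)$ is
$B/\sum_x(x-\phi(x))B$. Thus $N^\ell\cong M_-$ over $A$.

\begin{lem}\label{novikov} The $A$-modules $M_\pm$ are of type
$FP_{m-1}$, and $\Tor^A_*(\k,M_+)$ is infinite dimensional.
\end{lem}
\proof The complex $Q$ is also free over $A$. Now $\k\ot_AQ$ is a finite
free complex over $R$ with Euler characteristic $(-2)^m\ne0$. Its
homology is not $R$-torsion, which proves the second claim.

For the first we use Novikov rings, as in \cite{Ran}. We may assume that
$m\ge1$, and we treat $M_+$; for $M_-$ replace $\phi$ by $-\phi$. Over
$\Lambda=U(\mathfrak s)((t))$, the element $b-t^{-1}=-t^{-1}(1-tb)$ is a
unit. So after extension of scalars to $\Lambda$, each $Q^{(i)}$ is
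homotopy equivalent to a complex concentrated in degrees $\ge1$. The map
$B\to A((t))$ factors through $\Lambda\ot_R\cdots\ot_R\Lambda$. Hence
$A((t))\ot_BQ$ is homotopy equivalent to a complex concentrated in
degrees $\ge m$. Using $a-t$, the same holds over $A((t^{-1}))$.

For a right $A$-module $W$, tensor $Q$ with the exact sequence of right
$B$-modules
$$0\to W[t^{\pm1}]\to W((t))\oplus W((t^{-1}))\to W[[t,t^{-1}]]\to0.$$
The middle complex has no homology in degrees $<m$. So the connecting
map
$$\Ho_{j+1}(W[[t,t^{-1}]]\ot_BQ)\longrightarrow\Tor_j^A(W,M_+)$$
is bijective for $j<m-1$ and surjective for $j=m-1$. Its source commutes
with products in $W$, and Lemma \ref{BE}(ii) finishes the proof. \qed

\begin{thm}\label{sharp} For every $d\ge2$ there is a Lie algebra $\g$
of type $FP_{\lfloor d/2\rfloor-1}$, but not of type $FP$, with an
action of $\Z$ such that $U(\g)\#\k\Z$ is CY of dimension $d$.
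\end{thm}
\proof First let $d=2m+2$. Put $A_1=A[M_+]$ and $B_1=B[M_+]=A_1\#\k\Z$.
By Lemma \ref{tensor}, $B_1$ is a duality Hopf algebra of dimension
$2m+1$, and there is an exact sequence
$$0\to N\ot_BB_1\to\textstyle\int_{B_1}\to\k\ot_BB_1\to0.$$
Since $B_1\cong B\ot_AA_1$, the outer terms restrict to the
$A_1$-modules $N\ot_AA_1$ and $\k\ot_AA_1$. By Lemma \ref{novikov},
$D=(\int_{B_1})^\ell$ is therefore of type $FP_{m-1}$ over $A_1$.

Define $\g$ by $U(\g)=A_1[D]$. Then $U(\g)\#\k\Z=B_1[D]$ is CY of
dimension $d$ by Proposition \ref{complete}. Two applications of Lemma
\ref{tensor}(i) show that $A_1$ and $U(\g)$ are of type $FP_m$. By
(\ref{ses}) and Lemma \ref{novikov}, $\Tor^{A_1}_*(\k,\k)$ is infinite
dimensional. As $A_1$ is a retract of $U(\g)$, the latter is not of type
$FP$.

For $d=2m+3$, tensor the example with $\k[x]$. The new enveloping
algebra is still of type $FP_m$ and still retracts onto $A_1$. \qed

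\section{The groups of group-like elements}\label{s5}

In this section we enlarge $\k G$ to a duality Hopf algebra, and then
apply Proposition \ref{complete}. The homology of spaces has
coefficients in $\k$, and $|\sigma|$ is the number of vertices of a
simplex $\sigma$. Following \cite{BB}, $G$ is {\it of type $FH_r$} if it
acts freely, with finitely many orbits of cells, on a nonempty CW
complex $X$ with $\widetilde\Ho_i(X)=0$ for $i<r$.

\begin{lem}\label{complex} Let $G$ be a group of type $FP$, and let
$r\ge0$.
\begin{itemize}
\item[(i)] If $r\le2$ or $G$ is finitely presented, then $G$ is of type
$FH_r$.
\item[(ii)] If $G$ is of type $FH_r$, then it acts freely, simplicially
and cocompactly on an $r$-dimensional flag complex $K$ with the
following property: for every simplex $\tau$, including the empty one,
the reduced homology of the link of $\tau$ is concentrated in degree
$r-|\tau|$.
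\end{itemize}
\end{lem}
\proof (i) Let $X$ be a $j$-dimensional complex as in the definition of
$FH_j$. Then $\Ho_j(X)$ is finitely generated over $\k G$ by Schanuel's
lemma. If it is spanned by spherical classes, we kill it by attaching
finitely many free orbits of $(j+1)$-cells. This applies to a Cayley
graph. If $G$ is finitely presented, start instead from a simply
connected Cayley 2-complex. The argument then applies at every stage, by
the rational Hurewicz theorem.

(ii) The finite complex $X/G$ is homotopy equivalent to a compact
triangulated PL manifold with boundary, of dimension greater than $r$.
Let $Y$ be the $r$-skeleton of the corresponding $G$-cover. Then
$\widetilde\Ho_i(Y)=0$ for $i\ne r$. The links of nonempty simplices of
$Y$ are skeleta of spheres or balls, so the local homology of $Y$ is
concentrated in degree $r$. This is a topological condition, and it is
equivalent to the stated condition for nonempty $\tau$. Take for $K$ the
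barycentric subdivision of $Y$. \qed

\medskip
Let $\mathfrak a$ be the Lie algebra with a generator $x_v$ for each
vertex of $K$ and a relation $[x_u,x_v]=0$ for each edge. The group $G$
acts on $\mathfrak a$. The next proposition is an equivariant Lie
algebra version of the computations of Brady-Meier and Jensen-Meier for
right-angled Artin groups \cite{BM,JM}.

\begin{prop}\label{duality} Let $G$ be of type $FP$ with $\cd G\le n$,
where $n\ge1$, and let $K$ be as in Lemma \ref{complex}(ii) with
$r=n-1$. Then $B=U(\mathfrak a)\#\k G$ is a duality Hopf algebra of
dimension $n$.
\end{prop}
\proof The algebra $A=U(\mathfrak a)$ has as a basis the partially
commutative monoid $\mathcal M$ on the $x_v$, which is cancellative
\cite{CF}. Put $x_\sigma=\prod_{v\in\sigma}x_v$ and
$\In(w)=\{v\mid w\in x_v\mathcal M\}$. Thus $v\in\In(w)$ if and only if
$x_v$ occurs in $w$ and all the letters before its first occurrence
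belong to neighbours of $v$. As $K$ is flag, $\In(w)$ is a simplex, and
$w\in x_\sigma\mathcal M$ if and only if $\sigma\subseteq\In(w)$. The
same statements hold for final letters.

Let $C_j$ be the space of oriented chains on the simplices with $j$
vertices, so that $C$ is the augmented chain complex and $C_0=\k$. Write
$[\sigma:v]$ for the incidence sign. Consider the complex of $B$-modules
$A\ot C=B\ot_{\k G}C$ with the differential
$$w\ot\sigma\longmapsto
\sum_{v\in\sigma}[\sigma:v]\,wx_v\ot(\sigma\setminus v).$$
It preserves the product $wx_\sigma$. The part with $wx_\sigma=u$ is the
augmented chain complex of the simplex of final letters of $u$, which is
exact unless $u=1$. So $A\ot C$ resolves $\k$. Its terms are finitely
generated and free over $B$, except for $B\ot_{\k G}\k$, which is of
type $FP$. Hence $B$ is of type $FP$.

Since this resolution is free over $A$, $\Ext^*_B(\k,B)$ is the
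hypercohomology $\Ho^*(G,X)$ of the complex $X=\Hom_\k(C,B)$ with
$$(df)(\sigma)=\sum_{v\in\sigma}[\sigma:v]\,x_vf(\sigma\setminus v).$$
Let $X_0$ be $\Hom_\k(C,B)$ with the ordinary simplicial coboundary. The
map $f\mapsto(\sigma\mapsto x_\sigma f(\sigma))$ is an injective
$G$-chain map $X_0\to X$. It is enough to show that the hypercohomology
of both $X_0$ and $X/X_0$ is concentrated in degree $n$.

The only homology of $C$ is $Z=\ker(C_n\to C_{n-1})$. This is an $n$th
syzygy of $\k$ over $\k G$, hence projective. So
$\Ho^i(G,X_0)=\Ext^{i-n}_{\k G}(Z,B)$ vanishes for $i\ne n$.

In degree $j$, the complex $X/X_0$ is $\prod_{|\sigma|=j}B/x_\sigma B$.
This is zero for $j=0$. For $j>0$ it is coinduced from the trivial
group, because $G$ permutes the nonempty simplices freely. So the
hypercohomology is the cohomology of $(X/X_0)^G$. There are finitely
many orbits of simplices. Hence taking the coefficient of $1\in G$ in
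$B=\bigoplus_gAg$ identifies $(X/X_0)^G$ with
$\bigoplus_\sigma A/x_\sigma A$. The latter has as a basis the pairs
$(\sigma,w)$ with $\sigma\not\subseteq\In(w)$, and its differential is
$$(\sigma,w)\longmapsto\sum_v[\sigma\cup v:v]\,(\sigma\cup v,x_vw),$$
where $v$ runs over the vertices of the link of $\sigma$.

Given such a pair, put $\rho=\sigma\cap\In(w)$ and
$\tau=\sigma\setminus\rho$, and write $w=x_\rho u$. A vertex of $\tau$
is adjacent to every vertex of $\rho$, so it lies in $\In(x_\rho u)$ if
and only if it lies in $\In(u)$. The pairs therefore correspond
bijectively to the triples $(\tau,u,\rho)$ such that $\tau$ is a
nonempty simplex, $\tau\cap\In(u)=\emptyset$, and $\rho$ is a possibly
empty simplex of the link of $\tau$. The differential fixes $(\tau,u)$
and adds a vertex to $\rho$. The summand indexed by $(\tau,u)$ is thus
the augmented cochain complex of the link of $\tau$, with $\rho$ in
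degree $|\tau|+|\rho|$. By the choice of $K$, its cohomology lies in
degree $r+1=n$. \qed

\begin{thm}\label{real} Let $G$ be a group and $d\ge0$. Consider the
following statements.
\begin{itemize}
\item[(i)] There is a cocommutative CY Hopf algebra $H$ of dimension $d$
with $G(H)\cong G$ and $P(H)\ne0$.
\item[(ii)] $G$ is of type $FP$ and $\cd G<d$.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)}. If $G$ is finitely presented or
$d\le4$, they are equivalent.
\end{thm}
\proof Let $H=U(\g)\#\k G$ be as in (i). By Lemma \ref{quot}, $G$ is of
type $FP$. For a $G$-module $V$, Shapiro's lemma and (\ref{PD}) give
$\Ho^d(G,V)\cong\k\ot_HY$, where
$Y=\Hom_{\k G}(H,V)\cong\Hom_\k(U(\g),V)$. A nonzero $x\in\g$ acts
surjectively on $Y$, because right multiplication by $x$ is injective on
$U(\g)$. Hence $\Ho^d(G,V)=0$ for all $V$, and (ii) holds.

Conversely, assume (ii), with $G$ finitely presented or $d\le4$. There
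is a duality Hopf algebra $B$ of dimension $d-1$ with $G(B)=G$. For
$d=1$ the group is finite and we take $B=\k G$. For $d\ge2$ we use Lemma
\ref{complex} and Proposition \ref{duality}. Since $\int_B\ne0$,
Proposition \ref{complete} shows that $H=B[(\int_B)^\ell]$ satisfies
(i). \qed

\medskip
For example, every group with a finite 2-dimensional classifying space
is the group of group-like elements of a 3-dimensional CY Hopf algebra.
So are the groups of \cite{BB} which are of type $FP$ and of dimension
2, but are not finitely presented. Thus the conclusion (ii) of Theorem
\ref{main} also fails when $\g$ is unrestricted.

\begin{rem}\label{gap}{\rm The proof gives (ii) $\Rightarrow$ (i)
whenever $G$ is of type $FH_{d-2}$. We do not know whether every group
of type $FP$ has this property (cf. \cite{BB}). The implication is
therefore left open for infinitely presented groups in general when
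$d\ge5$. Theorems \ref{main} and \ref{sharp} do not depend on this
question.}
\end{rem}

\end{document}
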